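\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\D}{\mathrm{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Chaplygin gas past a $\Lambda$-wing at all anhedral angles]{Supersonic flow of a Chaplygin gas past a conical $\Lambda$-wing: the full range of anhedral angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

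\begin{abstract}
We study the steady supersonic potential flow of a Chaplygin gas past a conical wing with $\Lambda$-shaped cross sections. Han, Long and Yuan constructed a solution for those anhedral angles at which the attached shock is reflected at most once. We give an explicit necessary and sufficient condition on the attack, sweep and anhedral angles for a solution to exist. We also prove that the solution is unique among conical Lipschitz weak solutions with integrable density. Below a threshold the shock is reflected finitely many times. At the threshold it is reflected infinitely many times, and the density blows up at the ridge line. Beyond the threshold there is no solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec1}

The caret wing of Nonweiler \cite{Non} is a conical wing with $\Lambda$-shaped cross sections which, at its design condition, rides on a single plane shock. K\"uchemann \cite{Ku} sketched the wave patterns to be expected at other anhedral angles. In this paper we determine the pattern, for a Chaplygin gas, at every anhedral angle.

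Shocks in a Chaplygin gas are characteristic. Serre \cite{Se} used this fact to solve two-dimensional Riemann problems, by locating the waves as tangents to sonic circles and then solving a degenerate elliptic equation. Long and Yi \cite{LY} treated the flat delta wing with an attached shock, and Long \cite{Lo} treated a wing with diamond cross sections and a detached shock. The work closest to ours is that of Han, Long and Yuan \cite{HLY}. They proved that a piecewise smooth flow past the $\Lambda$-wing exists for anhedral angles $\beta\in[0,\beta_0]$, where $\beta_0$ is the first angle at which the reflected shock is perpendicular to the wing. They left open the range $\beta>\beta_0$, the uniqueness of the flow, and the uniqueness of that critical angle. We settle these three questions.

Let us describe the problem. The pressure is $-1/\rho$ up to an additive constant, and we normalize the Bernoulli constant as in \cite{HLY}. The velocity $v=\nabla\Phi$, the density $\rho$ and the sound speed $c$ then satisfy
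\begin{equation}\label{euler}
c=\frac1\rho=\sqrt{|v|^2-1},\qquad \dv(\rho v)=0,\qquad \dv(\rho v\otimes v-cI)=0 .
\end{equation}
The wing with sweep angle $\sigma\in(0,\pi/2)$ and anhedral angle $\beta\in[0,\pi/2)$ is
\[
\{x\in\R^3:\ x_1=-|x_2|\tan\beta,\ |x_2|<x_3\cot\sigma\cos\beta\}.
\]
The incoming flow has attack angle $\alpha\in(0,\pi/2)$, velocity
\[
v_\infty=(v_{1\infty},0,v_{3\infty})=q_\infty(\sin\alpha,0,\cos\alpha),\qquad q_\infty>1,
\]
sound speed $c_\infty$ and potential $\Phi_\infty=v_\infty\cdot x$.

We look for conical flows that are symmetric in $x_2$. Thus $\Phi(x)=|x|\,w(x/|x|)$, where $w$ is defined on the lune
\[
\cL=\{\omega\in\Sp:\ \omega\cdot\nu_0\le0,\ \omega\cdot\nu_1\le0\},\qquad \nu_0=(0,-1,0),\quad \nu_1=(\cos\beta,\sin\beta,0).
\]
Its sides $\Sigma_i=\cL\cap\nu_i^\perp$ will be called \emph{walls}. The wall $\Sigma_0$ lies in the symmetry plane and $\Sigma_1$ in the plane of the wing. They meet at the angle $\pi/2-\beta$ at the point $O=(0,0,1)$, which represents the ridge line. The wing is the arc $OP_1\subset\Sigma_1$, where
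\[
P_1=(-\cos\sigma\sin\beta,\ \cos\sigma\cos\beta,\ \sin\sigma)
\]
represents the leading edge. Segments, triangles and convexity always refer to the sphere.

For $A=(a_0,a)\in\R\times\R^3$ put
\[
F_A(v)=\rho\,(a\cdot v-a_0)\,v-c\,a ,
\]
so that \eqref{euler} reads $\dv F_A(v)=0$ for all $A$. A \emph{test function} is a Lipschitz function $\zeta$ on $\cL$, extended to be homogeneous of degree $-2$. The pair $(A,\zeta)$ is \emph{admissible} if $(a\cdot\nu_i)\zeta=0$ on $\Sigma_i$ for $i=0,1$.

\medskip
\noindent\textbf{Problem A.} Find a Lipschitz function $w$ on $\cL$, with $|v|>1$ a.e.\ and $\rho\in L^1(\cL)$, such that:
\begin{itemize}
\item[(A1)] for all admissible pairs $(A,\zeta)$,
\[
\int_{\cL}F_A(v)\cdot\nabla\zeta\,d\omega=\int_{\Sigma_1\setminus OP_1}\zeta\,F_A(v_\infty)\cdot\nu_1\,d\ell ;
\]
\item[(A2)] the disturbed set $K=\overline{\{\omega\in\cL:\Phi\ne\Phi_\infty\}}$ meets $\Sigma_1$ only within $OP_1$;
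\item[(A3)] $w>-1$ on $K$.
\end{itemize}
\medskip

Condition (A1) is the weak form of \eqref{euler} with the slip conditions on the wing and on the symmetry plane. Condition (A2) says that the shock is attached. Condition (A3) says that the disturbance does not reach the upstream Mach cone $\{\Phi\le-|x|\}$ of the apex. This is Problem A of \cite{HLY} in weak form, with no assumption on the wave pattern or on the type of the equation.

As in \cite{HLY,LY}, let $\alpha_0=\arcsin(c_\infty/q_\infty)$ and, for $\alpha<\alpha_0$, let $\sigma_0=\arcsin(1/v_{3\infty})$. Define
\begin{equation}\label{param}
\begin{gathered}
b=\frac{v_{1\infty}}{c_\infty},\qquad \lambda=v_\infty\cdot P_1=v_{3\infty}\sin\sigma-v_{1\infty}\cos\sigma\sin\beta,\\
h=\frac{\lambda v_{3\infty}-\sin\sigma}{c_\infty\sqrt{1-\lambda^2}},\qquad \Theta=(1+\sin\beta)\,b\,(b-h).
\end{gathered}
\end{equation}
Here $h$ and $\Theta$ are defined for $|\lambda|<1$, and we set $\Theta=-\infty$ if $\lambda=1$. The conditions $\alpha<\alpha_0$, $b<1$ and $v_{3\infty}>1$ are equivalent.

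The following two theorems are the main results of this paper.

\begin{theorem}\label{thm1}
Problem A has a solution if and only if
\begin{equation}\label{criterion}
\alpha<\alpha_0,\qquad -1<\lambda\le1,\qquad \Theta\le1 .
\end{equation}
The solution is unique and has the following structure.
\begin{itemize}
\item[(i)] If $\lambda<1$ and $\Theta<1$, a finite number $N\ge1$ of plane shocks, each but the first being the reflection of the preceding one, separate $N+1$ uniform states. These states surround a convex region $\Omega$ at the ridge line, in which the flow is smooth and the equation is elliptic. The density is bounded.
\item[(ii)] If $\Theta=1$, infinitely many plane shocks and uniform states accumulate at the ridge line, where the density tends to infinity.
\item[(iii)] If $\lambda=1$, the flow is undisturbed outside the Mach cone of the incoming flow, and is smooth and elliptic inside it.
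\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
Fix $\alpha\in(0,\alpha_0)$ and $\sigma\in(0,\sigma_0]$. The equation $\Theta=1$ has at most one root $\beta\in(0,\pi/2)$. Let $\beta_*$ be this root, or $\pi/2$ if there is none. Then Problem A is solvable for $\beta\in[0,\pi/2)$ if and only if $\beta\le\beta_*$. Moreover, there are angles
\[
0=\beta^{(0)}<\beta^{(1)}<\beta^{(2)}<\cdots,\qquad \beta^{(k)}\to\beta_*,
\]
such that, for $0<\beta<\beta_*$, we have $N=k$ exactly when $\beta^{(k-1)}<\beta\le\beta^{(k)}$. In this range the flow is uniform in $\Omega$ exactly when $\beta$ is one of the $\beta^{(k)}$.
\end{theorem}

\begin{remark}
The angle $\beta^{(1)}$ is the design angle $\beta_c$ of the Nonweiler wing, and $\beta^{(2)}$ is the angle $\beta_0$ of \cite{HLY}. Thus the main theorem of \cite{HLY} covers the first two of infinitely many regimes. Theorem \ref{thm1} also applies to sweep angles $\sigma>\sigma_0$, for which the leading edge can become supersonic as the wing is folded.
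\end{remark}

\begin{remark}
Both alternatives for $\beta_*$ occur. If $\alpha$ is small, then $\lambda\ge0$ and $h\ge-1/c_\infty$ for all $\beta$, while $b$ is small; hence $\beta_*=\pi/2$. For Mach number $2$, $\alpha=25^\circ$ and $\sigma=30^\circ$, we have $\Theta\approx0.978$ at $\beta=13^\circ$ and $\Theta\approx1.006$ at $\beta=14^\circ$. So existence does not extend to all anhedral angles in general. The condition $\alpha<\alpha_0$ prevents concentration behind the attached shock, but not behind its reflections.
\end{remark}

We comment on the methods and their origins. On the sphere all Mach cones are circles, so the tangent construction of \cite{Se} is available. One scalar attached to the successive states obeys McMillan's integrable recurrence \cite{Mc}, whose separatrix gives the threshold $\Theta=1$. This recurrence was suggested by the collision formula for segmented strings \cite{CGST,Ve}. In the elliptic region we borrow from \cite{HLY,Lo,LY,Se} the lifting of the boundary value, the unknown $\arccosh w$, and the use of uniform flows as barriers. Uniqueness and non-existence rest on a localized relative energy argument in the spirit of \cite{Da,Wi}, with a flux that yields the exact domain of influence.

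The paper is organized as follows. Section \ref{sec2} constructs the shocks and reduces the existence question to a degenerate elliptic problem, Problem B. Section \ref{sec3} solves Problem B. Section \ref{sec4} completes the proof of Theorem \ref{thm1}. Section \ref{sec5} proves Theorem \ref{thm2} and discusses what remains open.

\section{The flow outside the Mach cone and the shock structures}\label{sec2}

Throughout the paper we write $s=\cos\beta$ and $\gamma=\sin\beta$.

\subsection{Uniform states behind a single shock}
A \emph{state} is a vector $V\in\R^3$ with $|V|>1$. Its sound speed is $c_V=\sqrt{|V|^2-1}$, and its \emph{Mach disc} is $B(V)=\{\omega\in\Sp:V\cdot\omega\ge1\}$. At $T\in\partial B(V)$ the inner unit normal is $n=(V-T)/c_V$, and
\begin{equation}\label{RH}
F_A(V)\cdot n=a\cdot T-a_0 .
\end{equation}
Hence, if $T,n$ are orthonormal and $c,c^+>0$, the states $T+cn$ and $T+c^+n$ have the same potential and the same normal fluxes on $\{n\cdot x=0\}$. In other words, they are joined by a shock. We shall also use the divergence theorem in the form
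\begin{equation}\label{div}
\int_G F\cdot\nabla\zeta\,d\omega=\int_{\partial G}\zeta\,F\cdot\nu\,d\ell ,
\end{equation}
valid for a constant vector $F$, a test function $\zeta$, and a piecewise smooth region $G\subset\cL$ with outer normal $\nu$.

Let $\Sigma,\Sigma'$ be the two walls in either order. Let $\nu,\nu'$ be their outer normals and $e,e'$ their unit tangents at $O$. Then
\[
e\cdot e'=\gamma,\qquad \nu\cdot\nu'=-\gamma,\qquad e\cdot\nu'=e'\cdot\nu=-s .
\]
A \emph{datum} is a pair $(V,P)$, where $V$ is a state with $V\cdot\nu'=0$ and $P=e\sin r+O\cos r\in\Sigma$ with $0<r<\pi/2$. Put $Q=-e\cos r+O\sin r$, and define $b,\lambda,p,h$ by
\[
V=-bc_Ve'+(V\cdot O)O,\qquad \lambda=V\cdot P,\qquad p=V\cdot Q,\qquad h=\frac{\lambda V\cdot O-\cos r}{c_V\sqrt{1-\lambda^2}} .
\]
Note that $V\cdot\nu=bsc_V$. We call the datum \emph{compressive} if $b>0$, $|\lambda|<1$ and $p>0$. For $(v_\infty,P_1)$ this notation agrees with \eqref{param}, and $b,p>0$.

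\begin{lemma}\label{step}
Let $(V,P)$ be compressive with $sb<1$, and let $c=c_V$. There are orthonormal vectors $T,n$ and a datum $(V^+,P^+)$, with $P^+\in\Sigma'$ and $V^+\cdot\nu=0$, such that the following hold.
\begin{itemize}
\item[(a)] $V=T+cn$ and $V^+=T+c^+n$, where $0<c^+<(1-s^2b^2)c$. Moreover $T\cdot\nu<0$ and $V^+\cdot O>-1$.
\item[(b)] $n\cdot P=n\cdot P^+=0<n\cdot O$. Thus $\Delta=\cL\cap\{n\cdot x\ge0\}$ is the triangle $OPP^+$, and $V\cdot\omega\ge V^+\cdot\omega>-1$ on $\Delta$.
\item[(c)] $b^+=b(\gamma-sh)/(1-s^2b^2)$, and $b^+\le0$ if and only if $T\in PP^+$.
\item[(d)] If $b^+>0$, then $(V^+,P^+)$ is compressive and $\lambda^+>\lambda$. If also $sb^+<1$, then
\[
b=\frac{b^+(\gamma+sh^+)}{1-(sb^+)^2},
\]
and the triangle associated with $(V^+,P^+)$ is contained in $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $m=\sqrt{1-\lambda^2}$ and $q=bsc\in(0,c)$. In the orthonormal basis $P,Q,\nu$ we have $V=\lambda P+pQ+q\nu$, and $p^2+q^2=c^2+m^2$. The unit vectors $n\perp P$ with $V\cdot n=c$ are $n_\pm=Q\cos\chi_\pm+\nu\sin\chi_\pm$, where
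\[
\cos\chi_\pm=\frac{pc\mp qm}{c^2+m^2},\qquad \sin\chi_\pm=\frac{qc\pm pm}{c^2+m^2}.
\]
Since $(pc)^2-(qm)^2=(c^2+m^2)(c^2-q^2)>0$, both cosines are positive, and
\begin{equation}\label{chi}
\frac1{\cos\chi_\pm}=\frac{pc\pm qm}{c^2-q^2},\qquad \tan\chi_\pm=\frac{pq\pm cm}{c^2-q^2}.
\end{equation}
The points of tangency are $T_\pm=V-cn_\pm=\lambda P\pm m(Q\sin\chi_\pm-\nu\cos\chi_\pm)$. If $\sin\chi_\pm\ne0$, the only point of the line $T_\pm+\R n_\pm$ orthogonal to $\nu$ is
\[
V_\pm=T_\pm+c_\pm n_\pm=\lambda P\pm\frac{m}{\sin\chi_\pm}Q,\qquad c_\pm=\pm m\cot\chi_\pm .
\]
Using \eqref{chi} and the identities $p\cos r-\lambda\sin r=bc\gamma$ and $\lambda\cos r+p\sin r=V\cdot O$, we find
\begin{equation}\label{bpm}
-\frac{V_\pm\cdot e}{c_\pm}=\frac{\cos r}{\cos\chi_\pm}\mp\frac{\lambda\sin r}{m}\tan\chi_\pm=\frac{b(\gamma\mp sh)}{1-s^2b^2}.
\end{equation}

Take $n=n_+$, $T=T_+$ and $V^+=V_+$. As $0<\chi_+<\pi/2$, the formulas above give (a) and the value of $b^+$. We also have $n\cdot O=\sin r\cos\chi_+>0$ and $n\cdot e'=-\gamma\cos r\cos\chi_+-s\sin\chi_+<0$. So $n^\perp$ meets $\Sigma'$ at a point $P^+$ at distance less than $\pi/2$ from $O$. Since $-T\notin\cL$, we have $V\cdot\omega\ge V^+\cdot\omega\ge T\cdot\omega>-1$ on $\Delta$. This proves (b).

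Both $T$ and $P^+$ lie on the half great circle $\{n\cdot x=0,\ \nu\cdot x<0\}$ issuing from $P$. Along it, $\nu'\cdot x$ changes sign from negative to positive at $P^+$. From $V\cdot\nu'=0$ we get
\[
T\cdot\nu'=-c\,n\cdot\nu',\qquad b^+sc^+=V^+\cdot\nu'=-(c-c^+)\,n\cdot\nu'.
\]
Hence $b^+$ has the sign of $T\cdot\nu'$, which proves (c).

Let $b^+>0$. Then $P^+$ lies strictly between $P$ and $T$, so $\lambda=T\cdot P<T\cdot P^+=\lambda^+<1$. Furthermore $n\cdot Q^+>0$ by (b), and $n\cdot\nu'<0<T\cdot\nu'$. Expanding $T\cdot n=0$ in the basis $P^+,Q^+,\nu'$ gives $T\cdot Q^+>0$. Therefore $p^+=(T+c^+n)\cdot Q^+>0$.

If $sb^+<1$, apply the first paragraph to $(V^+,P^+)$. Since $n\cdot\nu'<0$, the vector $n$ is the normal $n_-$ of this datum, $V$ is its state $V_-$, and $\tan\chi_-<0<\tan\chi_+$. Now \eqref{bpm} gives the formula for $b$. Finally $\nu'\cdot x\le0$ on $\cL$, so $n_+\cdot x\ge0$ implies $n_-\cdot x\ge0$ there.
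\end{proof}

\subsection{Structures of the reflected shocks}\label{sec22}
Assume $|\lambda|<1$, and start from $(V_0,P_1)=(v_\infty,P_1)$. Let $b_k$ be the parameter $b$ of the datum $(V_k,P_{k+1})$. As long as $0<b_k<1/s$, Lemma \ref{step} produces the next datum, together with $T_{k+1}$ and $n_{k+1}$. We obtain nested triangles $\Delta_k=OP_kP_{k+1}$ with sides $S_k=P_kP_{k+1}$. We put
\[
R_0=\cL\setminus\Delta_1,\qquad R_k=\Delta_k\setminus\Delta_{k+1}.
\]
For $k\ge1$ the region $R_k$ meets only the wall containing $P_k$, and $V_k$ is parallel to that wall. By parts (c) and (d) of the lemma,
\begin{equation}\label{rec}
b_0=b,\qquad b_1=\frac{b(\gamma-sh)}{1-s^2b^2},\qquad b_{k+1}+b_{k-1}=\frac{2\gamma b_k}{1-s^2b_k^2}.
\end{equation}
Since $(V_k\cdot O)^2=1+c_{V_k}^2(1-b_k^2)$ and $V_k\cdot O>-1$, we also have
\begin{equation}\label{Oinside}
V_k\cdot O>1\quad\text{whenever }|b_k|<1 .
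\end{equation}

\begin{lemma}\label{tri}
Let $0<b<1/s$, $h\in\R$, $\Theta=(1+\gamma)b(b-h)$ and $t=s/(1+\gamma)$. Continue the sequence \eqref{rec} as long as $0<b_k<1/s$.
\begin{itemize}
\item[(i)] If $b<1$ and $\Theta<1$, there is $N\ge1$ with $b_0,\dots,b_{N-1}\in(0,1)$ and $b_N\le0$.
\item[(ii)] If $b<1$, $\Theta=1$ and $\gamma>0$, then $t\le b_k<1$ for all $k\ge1$.
\item[(iii)] If $\Theta>1$, all terms are positive, and $sb_k\ge1$ for some $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G_k=b_k+t-b_{k+1}(1+sb_k)$. Substituting \eqref{rec} and using $st=1-\gamma$, we obtain
\[
G_0=\frac{t(1-\Theta)}{1-sb},\qquad G_k=\frac{1+sb_k}{1-sb_k}\,G_{k-1}.
\]
Thus every $G_k$ has the sign of $1-\Theta$. Moreover
\[
b_{k+1}=f(b_k)-\frac{G_k}{1+sb_k},\qquad f(x)=\frac{x+t}{1+sx}.
\]
We have $f\ge t$ on $[0,\infty)$, and $f\le1$ on $[0,1)$ with strict inequality if $\gamma>0$. This proves (ii).

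In case (iii) we have $b_{k+1}>t$ and $b_{k+1}>|G_k|/2$. The numbers $|G_k|$ grow geometrically, so $b_k$ cannot stay below $1/s$.

In case (i) all terms are less than $1$. Suppose they are all positive. Then $G_k\le2$, so $\sum b_k<\infty$. Since $\gamma<1$, \eqref{rec} gives $b_{k+1}+b_{k-1}<2b_k$ for large $k$. But a positive concave sequence is nondecreasing, which contradicts $b_k\to0$.
\end{proof}

If $\alpha<\alpha_0$, $\beta=0$ and $\lambda<1$, then $h>0$ and $\Theta<1$. So the assumption $\gamma>0$ in (ii) is automatic for our problem.

\begin{proposition}\label{border}
Let $\alpha<\alpha_0$, $|\lambda|<1$ and $\Theta=1$. Then the triangles $\Delta_k$ shrink to $O$, $c_{V_k}\to0$, and the function $\Phi=V_k\cdot x$ on $R_k$, $k\ge0$, solves Problem A.
\end{proposition}

\begin{proof}
By Lemmas \ref{step}(a) and \ref{tri}(ii), $c_{V_k}\to0$. By \eqref{Oinside}, the discs $B(V_k)$ shrink to $O$. Hence $V_k\to O$ and $n_k\cdot O\to0$. The numbers $V_k\cdot P_{k+1}$ increase, so $\dist(O,P_k)$ has a limit. If the limit were positive, then $O,P_k,P_{k+1}$ would be uniformly linearly independent. This is impossible, because the unit vector $n_k$ is orthogonal to $P_k$ and $P_{k+1}$ and $n_k\cdot O\to0$. Thus $\Delta_k$ shrinks to $O$.

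The function $w$ is Lipschitz, with $w(O)=1$. Conditions (A2) and (A3) follow from Lemma \ref{step}(b). By \eqref{RH} and \eqref{div}, for admissible $(A,\zeta)$,
\[
\int_{\cL\setminus\Delta_k}F_A(v)\cdot\nabla\zeta=\int_{\Sigma_1\setminus OP_1}\zeta F_A(v_\infty)\cdot\nu_1+\int_{S_k}\zeta\,(a\cdot T_k-a_0).
\]
The choice $A=(-1,0)$, $\zeta=|x|^{-2}$ shows that $\int_{\cL\setminus\Delta_k}\rho w$ is bounded. Hence $\rho\in L^1$. Letting $k\to\infty$ gives (A1).
\end{proof}

\subsection{Reduction of Problem A}\label{sec23}
Now let $\alpha<\alpha_0$, $|\lambda|<1$ and $\Theta<1$. Take $N$ from Lemma \ref{tri}(i), and use the notation of Lemma \ref{step} for the last step:
\[
(V,P)=(V_{N-1},P_N),\qquad (V^+,P^+)=(V_N,P_{N+1}),\qquad \Delta=\Delta_N .
\]
The circles $\partial B(V)$ and $\partial B(V^+)$ both touch the side $PP^+$ at $T$. The disc $B(V^+)$ is centred on $OP$, because $b^+\le0$. The disc $B(V)$ is centred on the great circle through $\Sigma'$, and contains $O$ in its interior by \eqref{Oinside}.

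Let $\Gamma^+$ be the closed arc of $\partial B(V^+)$ that runs from $T$ to $\Sigma$ and faces $P$. Let $\Gamma^-$ be the closed arc of $\partial B(V)$ that runs from $T$ to $\Sigma'$ and faces $P^+$; it is a single point if $b_N=0$. These arcs cut off from $\Delta$ the curvilinear triangles $R^+\subset OTP$ and $R^-\subset OTP^+$, with vertices $P$ and $P^+$ respectively. Let $\Omega$ be the interior of $\Delta\setminus(R^+\cup R^-)$. It is convex, and $\Gamma=\Gamma^+\cup\Gamma^-$ is a $C^{1,1}$ arc orthogonal to both walls.

A tangent to $\Gamma^+$ cuts the corner $P$ off $\Delta$, and a tangent to $\Gamma^-$ cuts off the corner $P^+$. Thus the inner normal $n'$ of $\Gamma$ satisfies
\begin{equation}\label{cut}
n'\cdot O>0,\qquad n'\cdot P\le0\le n'\cdot P^+\ \text{ on }\Gamma^+,\qquad n'\cdot P^+\le0\le n'\cdot P\ \text{ on }\Gamma^- .
\end{equation}
Outside $\Omega$ we define
\begin{equation}\label{outer}
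\Phi=V_k\cdot x\ \text{ on }R_k\ \ (k<N),\qquad \Phi=V\cdot x\ \text{ on }R^-,\qquad \Phi=V^+\cdot x\ \text{ on }R^+ .
\end{equation}
This function is continuous and equals $1$ on $\Gamma$. The last shock ends at $T$.

If $\lambda=1$, then $v_{3\infty}>1$. In this case we take $V=v_\infty$, let $\Omega$ be the interior of $\cL\cap B(V)$, put $\Gamma=\cL\cap\partial B(V)$, and set $\Phi=\Phi_\infty$ outside $\Omega$. Here $P_1$ is an endpoint of $\Gamma$.

\begin{lemma}\label{barrier}
There is a constant $C$ with the following property. For every $y\in\Gamma$ there is a state $U$ such that
\[
|U|\le C,\qquad U\cdot y=1,\qquad U\cdot\omega\ge1\ \text{ on }\Ob,\qquad U\cdot\nu_0\ge0,\qquad U\cdot\nu_1\ge0 .
\]
\end{lemma}

\begin{proof}
Since $\Ob$ is the convex hull of $\Gamma\cup\{O\}$, it suffices to check $U\cdot\omega\ge1$ on that set. If $\lambda=1$ or $y\in\Gamma^-$, take $U=V$; in the second case $\Gamma^+\subset B(V)$ by Lemma \ref{step}(b).

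Let $y\in\Gamma^+$, with inner normal $n'$, and write $n'=\mu_1n-\mu_2\nu+\mu_3\nu'$. Take scalar products with $O$, $P^+$ and $P$. By \eqref{cut}, $\mu_1$ has a positive lower bound on $\Gamma^+$, and $\mu_2,\mu_3\ge0$. With $\mu=(c-c^+)/\mu_1$, define
\[
U=V^++\mu n'=V+\mu(\mu_3\nu'-\mu_2\nu).
\]
The first expression gives $U\cdot y=1$, $U\cdot\omega\ge1$ on $\Gamma^+$, and $U\cdot\nu=-\mu\,y\cdot\nu/c^+\ge0$. The second gives $U\cdot\nu'=\mu(\mu_3+\gamma\mu_2)\ge0$. Finally, $(U-V)\cdot x=\mu(n'-\mu_1n)\cdot x$ vanishes at $O$ and is nonnegative at $T$ and $P^+$. Hence $U\cdot\omega\ge V\cdot\omega\ge1$ on $\Gamma^-\cup\{O\}$.
\end{proof}

Let $\D$ and $\dv_S$ denote the gradient and divergence on $\Sp$. Then $v=w\omega+\D w$ and $c^2=|\D w|^2+w^2-1$. The mass equation becomes $\dv_S(\rho\D w)+2\rho w=0$, which is elliptic where $w>1$.

\medskip
\noindent\textbf{Problem B.} Find $w\in C(\Ob)$, equal to $1$ on $\Gamma$, locally Lipschitz and greater than $1$ in $\Ob\setminus\Gamma$, such that
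\begin{equation}\label{weakB}
\int_\Omega\rho\,(\D w\cdot\D\zeta-2w\zeta)\,d\omega=0\quad\text{for all Lipschitz $\zeta$ vanishing near $\Gamma$.}
\end{equation}

\begin{theorem}\label{thmB}
Problem B has exactly one solution. For some $\kappa\in(0,1)$,
\[
w\in\mathrm{Lip}(\Ob)\cap C^{1,\kappa}_{\rm loc}(\Ob\setminus\Gamma)\cap C^\infty\big(\Ob\setminus(\Gamma\cup\{O\})\big).
\]
The density is integrable, and it is bounded if $\lambda<1$. For all admissible pairs $(A,\zeta)$,
\begin{equation}\label{flux}
\int_\Omega F_A(v)\cdot\nabla\zeta\,d\omega=-\int_\Gamma\zeta\,(a\cdot\omega-a_0)\,d\ell .
\end{equation}
\end{theorem}

By \eqref{RH}, the right-hand side of \eqref{flux} cancels the flux through $\Gamma$ of the uniform states outside $\Omega$. So gluing this solution to those states gives a function satisfying (A1). Conditions (A2) and (A3) follow from Lemma \ref{step}(b) and from $w\ge1$ on $\Ob$. Thus Theorem \ref{thmB} and Proposition \ref{border} prove that \eqref{criterion} is sufficient, and give the structures stated in Theorem \ref{thm1}.

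\section{The flow inside the Mach cone}\label{sec3}

With $w=\cosh\psi$, the equation of Problem B becomes
\begin{equation}\label{psi}
-\dv_S\big(g(|\D\psi|)\D\psi\big)=2g(|\D\psi|)\coth\psi,\qquad g(z)=(1+z^2)^{-1/2},
\end{equation}
with the natural boundary condition on the walls. We also use \emph{truncations} of $g$. These are smooth functions that agree with $g$ on a given interval $[0,k+1]$, and for which $(zg(z))'$ is positive everywhere and constant for large $z$. A truncated equation is uniformly elliptic.

The walls are geodesics, so weak solutions extend across them by even reflection. By standard interior regularity \cite{GT,LU}, positive locally Lipschitz solutions of \eqref{psi} are therefore smooth, and indeed analytic, away from $\Gamma\cup\{O\}$. For a truncated equation, $H^1$ solutions with a positive lower bound are smooth there as well.

\subsection{Lipschitz estimate}

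\begin{lemma}\label{comp}
Let $\psi_1,\psi_2\in C(\Ob)$, with $\psi_1\le\psi_2$ on $\Gamma$ and $\psi_2>0$ in $\Ob\setminus\Gamma$. Suppose that on the set $\{\psi_1>\psi_2\}$ they are locally Lipschitz, $\psi_1$ is a weak subsolution of \eqref{psi}, and $\psi_2$ is a weak supersolution. Then $\psi_1\le\psi_2$. For a truncated equation, $H^1$ regularity suffices.
\end{lemma}

\begin{proof}
We follow the proof of \cite[Theorem 8.1]{GT}. Suppose $M=\max(\psi_1-\psi_2)>0$, and test with $u=(\psi_1-\psi_2-M')_+$, where $M/2<M'<M$. On the compact set $\{\psi_1-\psi_2\ge M/2\}$ the equation is uniformly elliptic and $\coth\psi_1<\coth\psi_2\le C$. Hence $\int|\D u|^2\le C\int u|\D u|$. As $u=0$ on $\Gamma$, the H\"older and Sobolev inequalities give
\[
\|\D u\|_{L^2}\le C\,\|\D u\|_{L^2}\,\big|\{M'<\psi_1-\psi_2<M\}\big|^{1/4}.
\]
For $M'$ close to $M$ this forces $u=0$, a contradiction.
\end{proof}

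\begin{lemma}\label{approx}
There is a constant $C_0$ such that, for each $\varepsilon\in(0,1]$, equation \eqref{psi} has a weak solution $\psi_\varepsilon\ge\varepsilon$ with $\psi_\varepsilon=\varepsilon$ on $\Gamma$ and $|\D\psi_\varepsilon|\le C_0/\sinh\varepsilon$.
\end{lemma}

\begin{proof}
For the states $U$ of Lemma \ref{barrier}, put $\psi_U=\arccosh(\cosh\varepsilon\;U\cdot\omega)$. These functions solve \eqref{psi} and have nonnegative outer normal derivative on the walls. On $\Ob$ they satisfy $\psi_U\ge\varepsilon$ and $|\D\psi_U|\le k$, where $k=C_0/\sinh\varepsilon$ and $C_0=C\cosh1$. We truncate $g$ beyond $k+1$.

1. \emph{The truncated problem.} Given $\bar\psi\in H^1(\Omega)$, let $\psi$ solve the strongly monotone problem
\[
-\dv_S\big(g(|\D\psi|)\D\psi\big)=2g(|\D\bar\psi|)\coth\max(\bar\psi,\varepsilon),\qquad\psi=\varepsilon\ \text{ on }\Gamma,
\]
with the natural condition on the walls. The right-hand side is bounded independently of $\bar\psi$. So the map $\bar\psi\mapsto\psi$ is continuous on $H^1(\Omega)$ with relatively compact range, and Schauder's theorem gives a fixed point $\psi$. By the minimum principle $\psi\ge\varepsilon$, and by the De Giorgi--Nash theorem $\psi\in C(\Ob)$. Lemma \ref{comp} gives $\psi\le\psi_U$. Therefore
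\begin{equation}\label{bdry}
\varepsilon\le\psi(x)\le\varepsilon+k\dist(x,y)\qquad(x\in\Ob,\ y\in\Gamma).
\end{equation}

It remains to show that $\psi$ is $k$-Lipschitz, for then the truncation is inactive. Suppose instead that $\psi(x)-\psi(y)-k\dist(x,y)$ has a positive maximum $M$, attained at $(x,y)$. By \eqref{bdry}, $x,y\notin\Gamma$.

2. \emph{The corner.} Let $\beta>0$ and $r=\dist(\cdot,O)$. The angle at $O$ is acute. So if $x=O$, there is $\delta>0$ with $\psi\le\psi(O)-2\delta r$ near $O$. The function $\varphi=\psi(O)-\delta r-\delta r_0$ satisfies the natural boundary condition, and
\[
-\dv_S\big(g(|\D\varphi|)\D\varphi\big)=\delta g(\delta)\cot r .
\]
For small $r_0$ this exceeds the bounded right-hand side of the equation for $\psi$ in $\{r<r_0\}$. Also $\psi\le\varphi$ on $\{r=r_0\}$. By monotonicity of the principal part, $\psi\le\varphi$ in $\{r\le r_0\}$, which is false at $O$.

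If $y=O$, then $\psi\ge\psi(O)+2\delta r$ near $O$. Comparison with the subsolution $\psi(O)+\delta r+\delta r_0$ gives a contradiction in the same way. When $\beta=0$ this step is not needed, since two reflections make $O$ an interior point.

3. \emph{Regular points.} Extend $\psi$ evenly near $x$ and $y$. Folding along a wall does not increase distances, so $(x,y)$ is still a local maximum. Let $\mathcal R$ be the rotation that takes $y$ to $x$ along the great circle through them. It moves no point farther than $\dist(x,y)$. Hence $\psi\circ\mathcal R-\psi$ has a positive local maximum at $y$.

Near $y$, both $\psi\circ\mathcal R$ and $\psi$ are smooth solutions of the truncated equation. At $y$ their gradients agree and their Hessians are ordered, so the equation gives $\coth\psi(x)\ge\coth\psi(y)$. This contradicts $\psi(x)>\psi(y)$.
\end{proof}

\begin{lemma}\label{grad}
Let $w>1$ be a locally Lipschitz solution of \eqref{weakB} in $\Ob\setminus\Gamma$. Then $v$ is H\"older continuous near $O$, and $\sup_\Omega|v|\le\limsup_{\omega\to\Gamma}|v(\omega)|$.
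\end{lemma}

\begin{proof}
Differentiating $\dv(\rho v)=0$ in $x_j$ gives $\dv\big(\rho^3(c^2I-v\otimes v)\nabla v_j\big)=0$. Since $v_j$ is homogeneous of degree zero, this is equivalent to
\[
\dv_S(\mathcal A\,\D v_j)=0,\qquad \mathcal A=\frac{c^2I-\D w\otimes\D w}{c^3\sqrt{w^2-1}} .
\]
The matrix $\mathcal A$ is locally bounded and uniformly positive in $\Ob\setminus\Gamma$. Across a wall, the normal component of $v$ is odd and the other two components are even. So testing the system with a scalar multiple of $v-\bar v$, where $\bar v\in\R O$ is constant, produces no boundary term on the walls.

For cutoff functions $\eta$ supported near $O$, we obtain
\[
\int\eta^2|\D v|^2\le C\int|\D\eta|^2|v-\bar v|^2 .
\]
This holds first when $\eta$ vanishes near $O$, and then in general, because $v$ is bounded near $O$ and a point has zero capacity. The vectors $\nu_0,\nu_1,O$ form a basis, and $v\cdot\nu_i=0$ on $\Sigma_i$. Poincar\'e's inequality on annular sectors, with a suitable $\bar v$, therefore gives
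\[
\int_{r<r_0}|\D v|^2\le C\int_{r_0<r<2r_0}|\D v|^2 .
\]
Widman's hole-filling argument and Morrey's lemma now yield H\"older continuity at $O$.

Finally, let $M>\limsup_{\omega\to\Gamma}|v|^2$ and $u=(|v|^2-M)_+$. Testing with $uv$ gives $\int\mathcal A\,\D u\cdot\D u\le0$. Hence $u=0$.
\end{proof}

\subsection{The proof of Theorem \ref{thmB}}
Uniqueness follows from Lemma \ref{comp}.

\emph{Step} 1. \emph{Existence.} Let $w_\varepsilon=\cosh\psi_\varepsilon$. Its sound speed satisfies $c^2=\sinh^2\psi_\varepsilon\,(1+|\D\psi_\varepsilon|^2)$. By Lemma \ref{approx}, the upper limit of $c^2$ at $\Gamma$ is at most $\sinh^2\varepsilon+C_0^2$. By Lemma \ref{grad}, the functions $w_\varepsilon$ are uniformly Lipschitz. A subsequence converges uniformly to a Lipschitz function $w$ with $w=1$ on $\Gamma$.

Given $y\in\Ob\setminus\Gamma$, let $U=(1+\delta)y$. Choose $\delta>0$ so small that $B(U)$ meets neither $\Gamma$ nor any wall not containing $y$. Lemma \ref{comp}, applied with $\psi_1=\arccosh\max(U\cdot\omega,1)$, gives $w_\varepsilon(y)\ge1+\delta$. Thus $w>1$ in $\Ob\setminus\Gamma$. By interior estimates the convergence is smooth away from $\Gamma\cup\{O\}$, so $w$ solves Problem B. Lemma \ref{grad} gives the regularity at $O$.

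\emph{Step} 2. \emph{The flux through $\Gamma$.} Since $w\ge1$, we have $|\rho\D w|\le1$. Test \eqref{weakB} with $\min\{1,(\dist(\cdot,\Gamma)-\delta')_+/\delta\}$, and let $\delta'\to0$ and then $\delta\to0$. This gives
\begin{equation}\label{L1}
2\int_\Omega\rho w\le|\Gamma| ,
\end{equation}
where $|\Gamma|$ is the length of $\Gamma$. In particular $\rho\in L^1(\Omega)$.

For smooth potential flow, the momentum equation follows from the mass equation. Together with the slip conditions, this shows that $\int_\Omega F_A(v)\cdot\nabla\zeta=0$ for admissible pairs with $\zeta$ vanishing near $\Gamma$. As $\rho\in L^1$, the same holds if $\zeta$ vanishes only on $\Gamma$. Put
\[
\chi_\delta=\min\Big\{1,\frac{w-1}{\delta}\Big\},\qquad \mu_\delta=\rho\,\D w\cdot\D\chi_\delta\ge0,
\]
and extend $\chi_\delta$ to be homogeneous of degree zero. We have the identities
\[
\begin{aligned}
F_A(v)\cdot\D w&=\rho|\D w|^2(w\,a\cdot\omega-a_0)-\rho(w^2-1)\,a\cdot\D w,\\
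\rho|\D w|^2&=c-\rho(w^2-1).
\end{aligned}
\]
Since $c\ge|\D w|$ and $\int_{\{w<1+\delta\}}\rho\to0$, they imply
\begin{equation}\label{mu}
F_A(v)\cdot\D\chi_\delta=(a\cdot\omega-a_0)\mu_\delta+o(1),\qquad \mu_\delta\ge|\D\chi_\delta|-o(1)\qquad\text{in }L^1(\Omega).
\end{equation}

Extended by zero to $\cL$, the functions $\chi_\delta$ converge in $L^1$ to the indicator function of $\Omega$. By lower semicontinuity of the total variation, any weak limit of the measures $\mu_\delta\,d\omega$ dominates arc length on $\Gamma$. On the other hand, $\int\mu_\delta=2\int\rho w\chi_\delta\le|\Gamma|$ by \eqref{L1}. Hence $\mu_\delta\,d\omega$ converges weakly to arc length on $\Gamma$. Letting $\delta\to0$ in $\int_\Omega F_A(v)\cdot\nabla(\zeta\chi_\delta)=0$ and using \eqref{mu}, we obtain \eqref{flux}.

\emph{Step} 3. \emph{Boundedness of the density for $\lambda<1$.} We use Rad\'o's classical nodal argument. Suppose that $U=v(y)$ has very small sound speed at some $y\in\Omega$. Since $c_U^2\ge w(y)^2-1$, the point $y$ is close to $\Gamma$. It lies in the interior of the small disc $B(U)$.

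If a wall is nearby, reflect $\Omega$, $\Gamma$ and $w$ across it. Then $\Gamma$ is a $C^{1,1}$ curve near $B(U)$, and $U\cdot\omega$ is strictly concave along it there. Hence $\Gamma\cap\operatorname{int}B(U)$ is an open arc or is empty.

Consider $u=w-U\cdot\omega$ in the convex region $G=\Omega\cap\operatorname{int}B(U)$. It is negative on the arc just described, and positive on the complementary open arc $\Omega\cap\partial B(U)$ of $\partial G$. By the comparison principle, each component of $\{u>0\}$ or $\{u<0\}$ in $G$ reaches the boundary arc of the same sign. So each of these two sets is connected or empty.

However, $u$ is a nonzero analytic solution of a linear elliptic equation, and $u(y)=0$, $\D u(y)=0$. Its leading Taylor polynomial at $y$ is harmonic after a linear change of variables, and has degree at least two. So $u$ takes alternating signs in at least four sectors at $y$. This contradicts the Jordan curve theorem. Hence $c$ has a positive lower bound in $\Omega$. \qed

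\section{Uniqueness and non-existence}\label{sec4}

For any datum $(V,P)$, let Problem A$(V,P)$ be Problem A with $v_\infty,P_1,\Sigma_1,\nu_1$ replaced by $V,P,\Sigma,\nu$. We shall show that passing through one shock turns a solution of this problem into a solution of Problem A$(V^+,P^+)$.

\subsection{The domain of influence}

\begin{lemma}\label{relative}
Let $V,v$ be states, $A=(|V|^2,V)$ and $J=F_A(V)-F_A(v)$. Then
\[
J\cdot v\ge|J|\qquad\text{and}\qquad J\cdot v\ge\tfrac12\rho\,|v-V|^2 .
\]
\end{lemma}

\begin{proof}
Put $\bar c=c_V$ and $\epsilon=V\cdot v-1-c\bar c$. Then $J=(c-\bar c)V-\rho\big(\epsilon+\bar c(c-\bar c)\big)v$. Expanding, we find
\[
\begin{gathered}
c\,J\cdot v=(c-\bar c)^2-\epsilon(1+c\bar c),\qquad |v-V|^2=(c-\bar c)^2-2\epsilon,\\
(J\cdot v)^2-|J|^2=\epsilon^2|V|^2 .
\end{gathered}
\]
Since $|V|^2|v|^2=(1+c\bar c)^2+(c-\bar c)^2$, the Cauchy--Schwarz inequality gives $2\epsilon(1+c\bar c)\le(c-\bar c)^2$. Hence
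\[
c\,J\cdot v-\tfrac12|v-V|^2=\tfrac12(c-\bar c)^2-\epsilon c\bar c\ge0 ,
\]
and both claims follow.
\end{proof}

\begin{lemma}\label{influence}
Let $\Phi$ solve Problem A$(V,P)$, with disturbed set $K$, and let $T\in\R^3$ with $|T|\le1$. If $(V-T)\cdot x\ge0$ on $OP$, then $(V-T)\cdot x\ge0$ on $K$.
\end{lemma}

\begin{proof}
By (A3) there is $\kappa\in(0,1)$ such that $\tau=\Phi+\kappa|x|>0$ on $K$. Put $f=T\cdot x-\Phi$, and let $M\ge0$ be the least nonnegative number with $f\le M\tau$ on $K\cap\Sigma$.

1. \emph{We have $f\le M\tau$ on $K$.} Let $M'>M$. The closed set $\{\tau\le0\}\cup(\Sigma\cap\{f\ge M'\tau\})$ is disjoint from $K$. Choose a cutoff function $\eta$, homogeneous of degree zero, that vanishes near this set and equals $1$ near $K$. The test function
\[
\zeta=\eta\,(f-M'\tau)_+\,\tau^{-3}
\]
vanishes on $\Sigma$. Since $V\cdot\nu'=0$, it forms an admissible pair with $A=(|V|^2,V)$. By (A1) and \eqref{div}, the field $J$ of Lemma \ref{relative} satisfies $\int_\cL J\cdot\nabla\zeta=0$. Also $J=0$ off $K$. By Lemma \ref{relative},
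\[
J\cdot\nabla f=J\cdot T-J\cdot v\le0,\qquad J\cdot\nabla\tau\ge(1-\kappa)\,J\cdot v\ge0 .
\]
Therefore, a.e.\ on $K\cap\{f>M'\tau\}$,
\[
J\cdot\nabla\zeta\le-\tfrac12M'(1-\kappa)\,\tau^{-3}\rho\,|v-V|^2 .
\]
It follows that $v=V$ a.e.\ on the open set $\{\tau>0,\ f>M'\tau\}$. There $\Phi=v\cdot x=V\cdot x$ by homogeneity, so this set does not meet $K$. Now let $M'\downarrow M$.

2. \emph{We have $M=0$.} Otherwise $f(y)=M\tau(y)>0$ at some $y\in K\cap\Sigma\subset OP$. Then $\Phi(y)<T\cdot y\le V\cdot y$, so $K$ contains a neighbourhood of $y$ in $\cL$. In this neighbourhood, $H=M\tau-f$ is nonnegative, $H(y)=0$, and
\[
v\cdot\nabla H=M(|v|^2+\kappa w)+|v|^2-T\cdot v\ge M(1-\kappa).
\]
Let $\eta\ge0$ be a cutoff function of degree zero, supported in this neighbourhood and equal to $1$ near $y$. Use (A1) with $A=(-1,0)$ and $\zeta=\eta^2|x|^{-1}(H+\delta|x|)^{-1}$. Its right-hand side vanishes by (A2). For small $\delta>0$ we get
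\[
\int\frac{\rho\eta^2}{(H+\delta)^2}\le C\int\frac{\rho\eta}{H+\delta}\le C\Big(\int\rho\Big)^{1/2}\Big(\int\frac{\rho\eta^2}{(H+\delta)^2}\Big)^{1/2},
\]
with $C$ independent of $\delta$. Since $v$ is bounded, $\rho$ has a positive lower bound. Hence $H^{-2}$ is integrable near $y$. This is impossible in two dimensions, because $H\le C\dist(\cdot,y)$.

3. We now know that $\Phi\ge T\cdot x$ on $K$. Suppose that the connected set $G=\cL\cap\{(V-T)\cdot x<0\}$ is nonempty. The set $G\setminus K$ is open in $G$. It is also closed in $G$, since at its limit points $\Phi=V\cdot x<T\cdot x$. Finally it is nonempty. Indeed, $(V-T)\cdot(-O)\le0$ shows that $-O\in\overline G$, and $-O\notin K$ by (A2). Hence $G\cap K=\emptyset$.
\end{proof}

\begin{lemma}\label{renorm}
Let $\Phi$ solve Problem A$(V,P)$, where $b>0$. Then $P\in K$ and $sb<1$. If $(V,P)$ is compressive, then $\Phi=V\cdot x$ on $\cL\setminus\Delta$, and the function
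\[
\Phi^+=\Phi\ \text{ on }\Delta,\qquad \Phi^+=V^+\cdot x\ \text{ on }\cL\setminus\Delta
\]
solves Problem A$(V^+,P^+)$.
\end{lemma}

\begin{proof}
If $P\notin K$, then (A1) and \eqref{div}, applied to the mass flux near $P$, give $V\cdot\nu=0$. This contradicts $b>0$.

If $sb\ge1$, then $T=V-(V\cdot\nu)\nu$ satisfies $|T|^2=1+c_V^2(1-s^2b^2)\le1$. Lemma \ref{influence} gives $K\subset\Sigma$. As $K$ is the closure of a relatively open subset of $\cL$, it is empty. This contradicts $P\in K$.

Now let $(V,P)$ be compressive. Lemma \ref{influence}, with the vector $T$ of Lemma \ref{step}, gives $K\subset\Delta$. So $\Phi^+$ is Lipschitz, and its disturbed set lies in $\Delta$. This gives (A2). Condition (A3) follows from (A3) for $\Phi$ and Lemma \ref{step}(b).

Passing from $\Phi$ to $\Phi^+$ adds the constant vector $F=F_A(V^+)-F_A(V)$ to the flux on $\cL\setminus\Delta$. By \eqref{RH}, $F\cdot n=0$. So by \eqref{div} the left-hand side of (A1) changes by
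\[
\int_{\Sigma\setminus OP}\zeta\,F\cdot\nu+\int_{\Sigma'\setminus OP^+}\zeta\,F\cdot\nu'
=-\int_{\Sigma\setminus OP}\zeta\,F_A(V)\cdot\nu+\int_{\Sigma'\setminus OP^+}\zeta\,F_A(V^+)\cdot\nu' .
\]
Here we used $V^+\cdot\nu=V\cdot\nu'=0$ and the admissibility of $(A,\zeta)$. This proves (A1) for $\Phi^+$.
\end{proof}

\subsection{The proof of Theorem \ref{thm1}}
Existence under \eqref{criterion} has already been proved. Let $\Phi$ be any solution of Problem A.

\emph{Step} 1. \emph{Necessity of \eqref{criterion}.} By Lemma \ref{renorm}, $P_1\in K$. By (A2) and continuity, $w(P_1)=\lambda$. So (A3) gives $\lambda>-1$.

If $\lambda>1$, then $w>1$ near $P_1$, so $w$ is analytic in the interior of $\cL$ near $P_1$. By (A2) it agrees with $\Phi_\infty$ on an open part of that region, and hence on all of it. This contradicts $P_1\in K$. If $\lambda=1$, then $v_{3\infty}>1$ and \eqref{criterion} holds.

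Let $|\lambda|<1$. Repeated use of Lemma \ref{renorm} shows that $sb_k<1$ for every $k$ with $b_0,\dots,b_k>0$. By Lemma \ref{tri}(iii), $\Theta\le1$. Suppose that $\alpha\ge\alpha_0$. Then $b\ge1$, and $sb<1$ forces $\gamma>0$. Also $v_{3\infty}\le1$, which gives $h\le0$. Thus $\Theta>1$, a contradiction.

\emph{Step} 2. \emph{Uniqueness outside $\Omega$.} If $\lambda<1$, the same iteration shows that $\Phi=V_k\cdot x$ on each region $R_k$ of Section \ref{sec22}. When $\Theta=1$, these regions cover $\cL\setminus\{O\}$ and the proof is complete.

Let $\lambda<1$ and $\Theta<1$. On $\Delta_N$, the function $\Phi$ agrees with a solution of Problem A$(V,P)$ and with a solution of Problem A$(V^+,P^+)$, in the notation of Section \ref{sec23}. By \eqref{cut}, Lemma \ref{influence} applies to the first solution with any $T\in\Gamma^-$, and to the second with any $T\in\Gamma^+$. Every point of $R^\pm\setminus\Gamma$ is cut off by a tangent to $\Gamma^\pm$. Hence $\Phi$ is given by \eqref{outer} outside $\Omega$.

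If $\lambda=1$, then $OP_1\subset B(v_\infty)$. Applying Lemma \ref{influence} with all $T\in\partial B(v_\infty)$ gives $K\subset\Ob$. In both cases $w=1$ on $\Gamma$, and \eqref{weakB} holds.

\emph{Step} 3. \emph{Ellipticity in $\Omega$.} We have $w>-1$ on $\Ob$. On $K$ this is (A3). Off $K$ it follows from Lemma \ref{step}(b), or from $\Ob\subset B(v_\infty)$ if $\lambda=1$. Choose $\kappa\in(0,1)$ such that $\tau=\Phi+\kappa|x|>0$ on $\Ob$. Let $\zeta=(|x|-\Phi)_+\tau^{-3}$ in $\Omega$, and $\zeta=0$ elsewhere. On $\Omega\cap\{w<1\}$ we have
\[
v\cdot\nabla(|x|-\Phi)=w-|v|^2<0,\qquad v\cdot\nabla\tau>0 ,
\]
so $\rho v\cdot\nabla\zeta<0$ there. Since $\int\rho v\cdot\nabla\zeta=0$, we conclude that $w\ge1$ in $\Omega$.

Suppose that $w(y)=1$ at some $y\in\Ob\setminus\Gamma$. Let $\eta$ be a cutoff function equal to $1$ near $y$ and vanishing near $\Gamma$. Testing \eqref{weakB} with $\eta^2/(w-1+\delta)$ gives
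\begin{equation}\label{log}
\int\rho\,\eta^2\,|\D\log(w-1+\delta)|^2\le4\int\rho\,|\D\eta|^2<\infty .
\end{equation}
Since $|v|>1$ a.e., there is a closed disc in $\Omega$, close to $y$, on which $w>1$. On the other hand, $w-1\le C\delta$ at distance $\delta$ from $y$. So along each geodesic from $y$ to that disc, $\log(w-1+\delta)$ increases by at least $|\log\delta|-C$ beyond distance $\delta$. By the Cauchy--Schwarz inequality in polar coordinates, the left-hand side of \eqref{log} is at least a positive multiple of $|\log\delta|$ as $\delta\to0$. This is a contradiction.

Hence $w>1$ in $\Ob\setminus\Gamma$, and $w$ is the unique solution of Problem B. \qed

\section{Critical angles and further discussions}\label{sec5}

\subsection{Monotonicity of the number of shocks}
For fixed $b\in(0,1)$, we regard the sequence \eqref{rec} and the number $\Theta$ as functions of $(s,h)$, with $\gamma=\sqrt{1-s^2}$.

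\begin{lemma}\label{mono}
Let $0<\tilde s<s<1$, $\tilde h<h$ and $\Theta(\tilde s,\tilde h)<1$. Suppose that the sequence for $(s,h)$ satisfies $b_0,\dots,b_{N-1}>0$ and $b_N=0$. Then the terms with indices $0,\dots,N$ of the sequence for $(\tilde s,\tilde h)$ are positive.
\end{lemma}

\begin{proof}
We also have $\Theta(s,h)<1$ and $\Theta(\tilde s,h)<1$. By Lemma \ref{tri}(i), the terms of all three sequences stay below $1$.

1. \emph{Interpolation.} The recurrence \eqref{rec} conserves
\[
b_k^2+b_{k+1}^2-2\gamma b_kb_{k+1}-s^2b_k^2b_{k+1}^2=s^2E,\qquad E=\frac{b^2(h^2+1-b^2)}{1-s^2b^2}>0 .
\]
Taking $k=N-1$ gives $s^2E=b_{N-1}^2<1$. Let $y$ and $Y$ be the solutions of $y''=-(1+s^2E)y+2y^3$ with
\[
y(0)=b,\quad y'(0)=-bh,\qquad Y(0)=0,\quad Y'(0)=\sqrt E .
\]
Both satisfy $y'^2=E-(1+s^2E)y^2+y^4$. The function $Y$ increases from $0$ to $s\sqrt E$ on $[0,z_*]$, where
\begin{equation}\label{zstar}
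z_*=\int_0^1\frac{s\,d\xi}{\sqrt{1-s^2\xi^2-s^4E\xi^2(1-\xi^2)}} ;
\end{equation}
the radicand is at least $\gamma^2$. Moreover $Y'(z_*)=\gamma\sqrt E$. On $(0,z_*]$ the quotient $Y'/Y$ is strictly decreasing, because $Y^4<E$ there.

Euler's addition formula, which is the addition theorem for $\operatorname{sn}$ \cite[Chapter XXII]{WW}, states that
\begin{equation}\label{add}
y(z+z')=\sqrt E\;\frac{y(z)Y'(z')+y'(z)Y(z')}{E-y(z)^2Y(z')^2}.
\end{equation}
In particular $y(z\pm z_*)=(\gamma y(z)\pm sy'(z))/(1-s^2y(z)^2)$. By induction, $y$ is finite on $[0,Nz_*]$ and $y(kz_*)=b_k$ for $k\le N$. Now use \eqref{add} with $z=kz_*$, together with the monotonicity of $Y'/Y$. From $b_k>0$ and $b_{k+1}\ge0$ we get $y>0$ on $[kz_*,(k+1)z_*)$. Thus $y>0$ on $[0,Nz_*)$.

2. \emph{Decreasing $s$.} Let $\hat b_k,\hat E,\hat y,\hat z_*$ be the corresponding objects for $(\tilde s,h)$. Then $\hat E<E$, and $\hat z_*<z_*$ by \eqref{zstar}. The functions $y$ and $\hat y$ have the same initial data, and
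\[
(\hat y'y-\hat yy')'=y\hat y\,\big(s^2E-\tilde s^2\hat E+2\hat y^2-2y^2\big).
\]
Hence $\hat y\ge y>0$ on $[0,Nz_*)$, as long as $\hat y$ is finite. By induction using \eqref{add}, $\hat b_k=\hat y(k\hat z_*)>0$ for $k\le N$.

3. \emph{Decreasing $h$.} Let $\tilde b_k$ be the sequence for $(\tilde s,\tilde h)$. Then $\tilde b_0=\hat b_0$ and $\tilde b_1>\hat b_1$. The recurrence can be written as
\[
\frac{b_{k+1}}{b_k}=\frac{2\gamma}{1-s^2b_k^2}-\frac{b_{k-1}}{b_k}.
\]
By induction, $\tilde b_k/\tilde b_{k-1}\ge\hat b_k/\hat b_{k-1}$ and $\tilde b_k\ge\hat b_k>0$ for $1\le k\le N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $\sigma\le\sigma_0$, we have $0<\lambda\le1$ at $\beta=0$, and $\lambda$ is strictly decreasing in $\beta$. Moreover
\[
\frac{dh}{d\lambda}=\frac{v_{3\infty}-\lambda\sin\sigma}{c_\infty(1-\lambda^2)^{3/2}}>0 ,
\]
and $h\to-\infty$ as $\lambda\downarrow-1$. So $h$ is strictly decreasing in $\beta$, and $\Theta$ is strictly increasing wherever it is positive. Also $\Theta<1$ near $\beta=0$, and $\Theta\to\infty$ if $\lambda\downarrow-1$. The statements about $\beta_*$ now follow from Theorem \ref{thm1}.

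For $k\ge1$, let $I_k=\{\beta\in(0,\beta_*):b_1,\dots,b_k>0\}$. This is the open set on which $N>k$. It contains no small $\beta$, because $b_1<0$ there. It contains all $\beta<\beta_*$ close to $\beta_*$. If $\beta_*<\pi/2$, this follows from Lemma \ref{tri}(ii) and continuity. If $\beta_*=\pi/2$, then $h$ stays bounded as $s\to0$, so each $b_j$ tends to $b$.

Let $\beta'$ be the left endpoint of a component of $I_k$. At $\beta'$ there is a first index $j\le k$ with $b_j=0$. If $j<k$, then $b_{j+1}$ tends to $-b_{j-1}<0$ as $\beta\downarrow\beta'$, which is impossible. Thus $N=k$ and $b_k=0$ at $\beta'$. By Lemma \ref{mono}, $(\beta',\beta_*)\subset I_k$.

Therefore $I_k=(\beta^{(k)},\beta_*)$ for some $\beta^{(k)}>0$, and $\beta^{(k)}$ is the only angle at which $N=k$ and $b_k=0$. Since $\beta^{(k+1)}\in I_k$, these angles increase strictly. They tend to $\beta_*$ because $N$ is finite on $(0,\beta_*)$.

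Finally, if $b_N=0$, then $V_N$ is parallel to both walls and $w=V_N\cdot\omega$ solves Problem B. If $b_N<0$, then $\Gamma$ contains arcs of two different circles, so the flow in $\Omega$ is not uniform.
\end{proof}

\subsection{On other flow field structures}
By Theorem \ref{thm1}, the patterns of Section \ref{sec2} are the only ones that occur among solutions of Problem A. In particular there is no Mach reflection at any anhedral angle. This agrees with the discussion of K\"uchemann's patterns in \cite[Section 4.1]{HLY}. When $|\lambda|<1$ and $\Theta>1$, finitely many reflections lead to a state whose velocity normal to the next wall is at least sonic. This is the situation in which mass is expected to concentrate on the wall.

We have not constructed measure-valued solutions beyond the threshold. Flows around a subsonic leading edge, non-conical flows, and the asymmetric wings of \cite[Section 4.2]{HLY} lie outside Problem A and are not treated here.

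\end{document}
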